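\documentclass[a4paper]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm,fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\bA}{\mathbf A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cN}{\mathcal N}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ran}{Ran}

\begin{document}

\title{\itshape Limit spectra of high contrast periodic PDE systems with arbitrary degeneracies}
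\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine where the spectrum accumulates as $\ep\to0$ for the elliptic systems with periodic coefficients $a^{(1)}(x/\ep)+\ep^2a^{(0)}(x/\ep)$ introduced by Kamotski and Smyshlyaev. The tensor $a^{(1)}\ge0$ may degenerate in an arbitrary way. In a bounded strictly star-shaped domain the limit points of the eigenvalues form exactly the set $\Sp\bA\cup[\Lambda,\infty)$. Here $\bA$ is the direct sum of the quasi-periodic two-scale limit operators, and $\Lambda$ is the least energy of states concentrating on a hyperplane. The main step is to show that two-scale compactness holds at all energies below $\Lambda$; there the eigenvalues converge with their multiplicities. For conducting or elastic media with a connected stiff phase, in any bounded $C^1$ domain of dimension at least two, the above set is the Hausdorff limit, so the boundary closes all the band gaps. In the whole space the Hausdorff limit always exists. Under a closed range assumption, with no non-degeneracy condition, the band edges have convergent Puiseux expansions in $\ep$, and the limit is generated by two-scale operators of finitely many orders acting on intermediate length scales. Every order is needed for some system.
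\end{abstract}

\section{Introduction}

Two-scale convergence \cite{Ng,Al} became a tool of spectral theory in the work of Zhikov \cite{Zh00,Zh05}. For the double porosity model, where soft inclusions of stiffness $\ep^2$ lie $\ep$-periodically in a stiff matrix, he constructed a two-scale limit operator and proved that the spectra converge to its spectrum. A theorem of this kind has two halves. Strong resolvent convergence shows that every point of the limit operator's spectrum is approximated. The second half says that nothing else appears in the limit. It is this half that proves the existence of a band gap, and it requires compactness.

The second half has mostly been established model by model, see e.g. \cite{HL,Zh05} for scalar problems and \cite{ZP,Co14} for elasticity. It is false for some photonic crystal fibers \cite{CKS14} and fibrous composites \cite{Co18}, where non-zero quasi-momenta contribute to the limit. For the Maxwell system in the whole space it was raised in \cite{CCM}.

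Kamotski and Smyshlyaev \cite{KS} brought such models into one class, with coefficients $a^{(1)}(x/\ep)+\ep^2a^{(0)}(x/\ep)$ and a general non-negative tensor $a^{(1)}$. Under a decomposition assumption on $a^{(1)}$ they proved strong two-scale resolvent convergence to an operator $A_0$, and hence the first half. They ended by asking how $A_0$ should be extended to account for the spectrum, and whether the systems violating their assumption admit a general treatment. We address both questions for the spectral problem.

The closest subsequent work known to us is that of Cooper, Kamotski and Smyshlyaev \cite{CKS}, which followed \cite{CC}. It gives operator and spectral estimates with explicit rates in the whole space. It assumes a gap in the spectrum of the stiff form. It also assumes that the null space of this form is either regular in the quasi-momentum, or has an isolated discontinuity at which the gap closes quadratically. Highly anisotropic fibers \cite{CSZ}, for which there is no such gap, have been treated separately in \cite{CK}. Less is known in bounded domains. Even for $a^{(1)}=0$, Allaire and Conca \cite{AC} found an additional boundary layer spectrum, which they could describe explicitly for rectangular domains and special sequences of $\ep$.

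Our main result, Theorem \ref{main}, holds for the entire class of \cite{KS}, without the decomposition assumption. We extend $A_0$ to the direct sum $\bA$ of its quasi-periodic versions, and define a threshold $\Lambda$ as the least energy available in arbitrarily thin slabs. In a bounded strictly star-shaped domain, the eigenvalues below $\Lambda$ converge to those of $\bA$ with their multiplicities. Every number above $\Lambda$ is an eigenvalue for some sequence $\ep\to0$. The formula for $\Lambda$ resembles Persson's formula for the essential spectrum \cite{Pe}, with thin slabs in place of neighbourhoods of infinity.

The difficulty is caused by states whose quasi-momentum $\theta_\ep$ tends to some $\theta_0$ more slowly than $\ep$. No two-scale limit with a fixed quasi-momentum sees them, and for a general $a^{(1)}$ no expansion of the Bloch eigenvalues near $\theta_0$ is available. Lemma \ref{key} shows that such a state can be cut into thin slices orthogonal to $\theta_\ep-\theta_0$ at no cost in energy, because the cut-off error is cancelled by a corrector of size $\ep/|\theta_\ep-\theta_0|$.

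Above $\Lambda$ the spectrum can depend on the sequence $\ep\to0$. Theorem \ref{curved} gives a condition under which a curved boundary removes this dependence. It yields the full Hausdorff limit in smooth domains for double porosity, for elasticity with a soft phase, and for the problem of Allaire and Conca.

In the whole space the Hausdorff limit always exists (Proposition \ref{whole}), but $\bA$ can miss arbitrarily long intervals of it. Under the quasi-periodic form of the decomposition assumption, we show that the singular dependence of the resolvent on $\ep$ and $\theta$ is carried by finitely many scalar functions (Lemma \ref{reduction}). This gives convergent expansions of the band edges and identifies the limit operators that are missing (Theorem \ref{hier}). The regularity and non-degeneracy hypotheses of \cite{CKS} are not needed for this, although our exponents, unlike theirs, are not explicit.

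\section{Formulation}

\subsection{Spectral problem for high contrast PDE systems}

Let $Q=[0,1)^d$. Let the matrix $\rho(y)$, acting on $\C^n$, and the tensors $a^{(0)}(y)$, $a^{(1)}(y)$, acting on $\C^{n\times d}$, be real, symmetric, bounded, measurable and $Q$-periodic. Unknown functions take values in $\C^n$, and $\#$ indicates $Q$-periodicity. As in \cite{KS}, we assume that for some $\nu>0$
\begin{equation}\label{basic}
\rho\ge\nu,\qquad a^{(1)}\ge0,\qquad
\fb[u]:=\int_{\R^d}(a^{(0)}+a^{(1)})\nabla u\cdot\overline{\nabla u}\,dy\ \ge\ \nu\|\nabla u\|_2^2\quad\forall u\in H^1(\R^d).
\end{equation}
These are the only standing assumptions on the coefficients. We write $\|\cdot\|_2$ for $L^2$-norms and $\|\cdot\|$ for $L^2$-norms with the weight $\rho$.

For $0<\ep<1/2$ let $A_\ep$ be the self-adjoint operator of the problem
\begin{equation}\label{pde}
-\,\mathrm{div}\Bigl(\bigl(a^{(1)}(x/\ep)+\ep^2a^{(0)}(x/\ep)\bigr)\nabla u\Bigr)=\lambda\,\rho(x/\ep)\,u,\qquad u\in H^1_0(\Omega).
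\end{equation}
Put $\sigma=(a^{(1)})^{1/2}$. In the variable $y=x/\ep$, which we use throughout, $A_\ep$ is generated on $H_0^1(\Omega/\ep)$, with respect to $\|\cdot\|$, by the form
\[
h_\ep=t\,\fa+\fb,\qquad \fa[u]=\|\sigma\nabla u\|_2^2,\qquad t=\ep^{-2}-1 .
\]
For bounded $\Omega$ its eigenvalues, repeated according to multiplicity, are $\lambda_k(\ep)=\lambda_k(\ep,\Omega)$.

A number $\lambda$ is a \emph{limit point} if $\liminf_{\ep\to0}\dist(\lambda,\Sp A_\ep)=0$. The spectra \emph{converge}, in the local Hausdorff sense, if $\dist(\lambda,\Sp A_\ep)\to0$ for every limit point $\lambda$.

We will use the usual localization identity. If $\mathfrak c$ is one of the above forms, $c$ is its tensor, and $g$ is a real bounded Lipschitz function, then
\begin{equation}\label{ims}
\mathfrak c[gu]=\mathrm{Re}\,\mathfrak c(u,g^2u)+\int c\,(u\otimes\nabla g)\cdot\overline{u\otimes\nabla g}\,dy .
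\end{equation}

Unless stated otherwise, $\Omega$ is bounded and \emph{strictly star-shaped}: $\overline\Omega\subset c\,\Omega$ for all $c>1$.

\subsection{Quasi-periodic two-scale operators}

The Floquet transform $\hat u(\theta,y)=(2\pi)^{-d/2}\sum_{\gamma\in\Z^d}u(y+\gamma)e^{-i\theta\cdot(y+\gamma)}$ gives
\[
\|u\|^2=\int_{Q^*}\|\hat u(\theta)\|^2d\theta,\qquad
h_\ep[u]=\int_{Q^*}h_{\ep,\theta}[\hat u(\theta)]\,d\theta,\qquad Q^*=[-\pi,\pi)^d .
\]
Both integrands are $2\pi\Z^d$-periodic, and we treat $Q^*$ as a torus. For $v\in H^1_\#(Q)$,
\[
h_{\ep,\theta}[v]=t\|X_\theta v\|_2^2+\fb_\theta[v],\qquad X_\theta v=\sigma(\nabla v+iv\otimes\theta).
\]
The form $\fb_\theta$ is obtained from $\fb$ by the same substitution, and $\fb_\theta[v]\ge\nu\|\nabla v+iv\otimes\theta\|_2^2$ by \eqref{basic}. Let $V_\theta=\ker X_\theta$ and $W_\theta=(\Ran X_\theta)^\perp$, let $P_{W_\theta}$ be the orthogonal projector on $W_\theta$, and set
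\[
T_\theta(\xi)v=iP_{W_\theta}\,\sigma(v\otimes\xi),\qquad
q_{\theta,\xi}[v]=\|T_\theta(\xi)v\|_2^2+\fb_\theta[v],\qquad\xi\in\R^d .
\]
Since $X_\theta$ is affine in $\theta$,
\begin{equation}\label{proj}
P_{W_\theta}X_{\theta+\xi}=T_\theta(\xi)\quad\text{on }H^1_\#(Q).
\end{equation}

For a function $U(x,y)$ let $\tilde U(\xi,y)$ be its unitary Fourier transform in $x$. Let $\mathcal U_\theta$ consist of those $U\in L^2(\R^d;V_\theta)$ which vanish for $x\notin\overline\Omega$ and satisfy
\[
q_\theta[U]:=\int_{\R^d}q_{\theta,\xi}[\tilde U(\xi)]\,d\xi<\infty .
\]
This form is closed. It defines a self-adjoint operator $A_0^\theta$ in the $\|\cdot\|$-closure of $\mathcal U_\theta$. For $\theta=0$ this is the operator $A_0$ of \cite{KS}; for quasi-periodic versions in particular models see \cite{AC,CKS14,Co18}. The \emph{extended limit operator} and its form are
\[
\bA=\bigoplus_{\theta\in Q^*}A_0^\theta,\qquad \mathbf q=\bigoplus_{\theta\in Q^*}q_\theta .
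\]
This is an orthogonal sum, not a direct integral, so each single $\theta$ counts. Let $\mu_1\le\mu_2\le\dots$ be the min-max values of $\bA$. Then $\sup_k\mu_k$ is the bottom of its essential spectrum.

\subsection{The threshold}

For a bounded open set $\Omega$ define
\begin{equation}\label{Lambda}
\Lambda_\delta(\Omega)=\liminf_{\ep\to0}\ \inf_\Pi\ \lambda_1(\ep,\Omega\cap\Pi),\qquad
\Lambda=\Lambda(\Omega)=\sup_{\delta>0}\Lambda_\delta(\Omega)\in[0,\infty].
\end{equation}
Here $\Pi$ runs over the slabs $\{s<\eta\cdot x<s+\delta\}$, $|\eta|=1$, which meet $\Omega$.

For $c>1$ we have $h_\ep\le h_{\ep/c}\le(c^2+o(1))h_\ep$, so $c^{-2}\Lambda(\Omega)\le\Lambda(c\,\Omega)\le\Lambda(\Omega)$. Hence for strictly star-shaped $\Omega$
\begin{equation}\label{stable}
\sup_{\Omega'\Supset\Omega}\Lambda(\Omega')=\Lambda(\Omega)=\inf_{\Omega'\Subset\Omega}\Lambda(\Omega').
\end{equation}

We will compare $\Lambda$ with two numbers which involve neither $\ep$ nor $\Omega$. With $\inf\emptyset=\infty$, they are
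\begin{align*}
\Lambda_-&=\inf\bigl\{\fb_\theta[v]:\ \theta\in Q^*,\ v\in V_\theta,\ \|v\|=1,\ T_\theta(\eta)v=0\text{ for some }\eta\ne0\bigr\},\\
\Lambda_+&=\inf\bigl\{\fb[v]:\ v\in H^1(\R^d)\text{ compactly supported},\ \|v\|=1,\ \sigma\nabla v=0\bigr\}.
\end{align*}

\section{A priori estimates and two-scale limits}

For $u\in L^2(\R^d)$ define $U=\cJ_{\ep,\theta}u$ by
\[
\tilde U(\xi)=\ep^{d/2}\hat u(\theta+\ep\xi)\quad\text{for }\xi\in Q^*/\ep,\qquad \tilde U(\xi)=0\quad\text{otherwise}.
\]
This is an isometry into $L^2(\R^d\times Q)$. For $\theta=0$ it is the two-scale interpolation used in \cite{CKS}.

A \emph{test profile} is a finite sum $\Phi=\sum_l\phi_l(x)v_l(y)$ with $\phi_l\in C_0^\infty(\R^d)$ and $v_l\in L^2_\#(Q)$. Put
\[
(\cE_{\ep,\theta}\Phi)(y)=\ep^{d/2}e^{i\theta\cdot y}\,\Phi(\ep y,y).
\]
By Poisson summation, the Fourier transform of $\cJ_{\ep,\theta}\cE_{\ep,\theta}\Phi$ equals $\sum_{k\in\Z^d}e^{2\pi ik\cdot y}\tilde\Phi(\xi+2\pi k/\ep,y)$ on $Q^*/\ep$. Therefore
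\begin{equation}\label{JE}
\|\cJ_{\ep,\theta}\cE_{\ep,\theta}\Phi-\Phi\|\to0\quad\text{as }\ep\to0,\text{ uniformly in }\theta .
\end{equation}
In particular $\cE_{\ep,\theta}$ preserves inner products in the limit, and test profiles with different fixed $\theta$ become orthogonal. The same holds for matrix-valued profiles. If $v_l\in H^1_\#(Q)$, then
\begin{equation}\label{gradE}
\sigma\nabla\cE_{\ep,\theta}\Phi=\cE_{\ep,\theta}\bigl(X_\theta\Phi+\ep\,\sigma\nabla_x\Phi\bigr).
\end{equation}

\begin{lemma}\label{compact}
Let $F\subset\R^d$ be compact and let $B_R=\{|\xi|<R\}$.

(i) If $u\in H^1(\R^d)$ is supported in $F/\ep$, $U=\cJ_{\ep,\theta}u$ and $\ep R<\pi$, then, uniformly for bounded $\theta$,
\begin{equation}\label{apriori}
\|\tilde U\|^2_{H^1(B_R\times Q)}\le C\bigl(h_\ep[u]+\|u\|^2\bigr).
\end{equation}

(ii) Let $\ep_j\to0$ and $\theta_j\to\theta$. Let $u_j$ be supported in $F/\ep_j$, with $h_{\ep_j}[u_j]+\|u_j\|^2\le C$, and let $U_j=\cJ_{\ep_j,\theta_j}u_j$. Along a subsequence, $\tilde U_j\to\tilde U$ in $L^2(B_R\times Q)$ for every $R$, where $U\in L^2(\R^d;V_\theta)$ vanishes for $x\notin F$. Moreover
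\begin{equation}\label{lsc}
\liminf_j\int_{|\theta'-\theta_j|<R\ep_j}h_{\ep_j,\theta'}[\hat u_j(\theta')]\,d\theta'\ \ge\ \int_{B_R}\fb_\theta[\tilde U(\xi)]\,d\xi .
\end{equation}
If $\theta_j=\theta$ for all $j$, then \eqref{lsc} holds with $q_{\theta,\xi}$ in place of $\fb_\theta$.
\end{lemma}

\begin{proof}
(i) The $y$-derivatives are controlled by the coercivity of $\fb_{\theta+\ep\xi}$. Differentiation in $\xi$ corresponds to multiplication of $u$ by $-i\ep y$, which is bounded on $F/\ep$.

(ii) Extract a subsequence with $U_j\rightharpoonup U$. The local strong convergence follows from \eqref{apriori} and Rellich's theorem. Testing against profiles supported outside $F$ and using \eqref{JE} shows that $U$ vanishes there. Since $\|X_{\theta_j+\ep_j\xi}\tilde U_j\|_2=O(\ep_j)$, we get $X_\theta\tilde U=0$.

The forms $\fb_{\theta_j+\ep_j\xi}$ converge to $\fb_\theta\ge0$ in norm on $H^1_\#(Q)$, uniformly for $\xi\in B_R$. Weak lower semicontinuity gives \eqref{lsc}. For the last claim, \eqref{proj} gives $t\|X_{\theta+\ep\xi}v\|_2^2\ge(1-\ep^2)\|T_\theta(\xi)v\|_2^2$.
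\end{proof}

\begin{lemma}\label{upper}
For every $k$, $\ \limsup_{\ep\to0}\lambda_k(\ep)\le\mu_k$.
\end{lemma}

\begin{proof}
1. The test profiles with $\phi_l\in C_0^\infty(\Omega)$ and $v_l\in V_\theta$ form a core for $q_\theta$. The argument is that of \cite{KS}. Since $T_\theta(\xi)$ is linear in $\xi$, the functions $U(cx,y)$ tend to $U$ in the form norm as $c\downarrow1$. They are compactly supported in $\Omega$, and mollification in $x$ also converges in the form norm. Finally, a function in $C_0^\infty(\Omega;V_\theta)$ is the limit in $H^1(\Omega;V_\theta)$ of its projections on the first vectors of an orthonormal basis of $V_\theta$.

2. Let $\Phi$ be such a profile. The complement $W_\theta^\perp$ is the closure of $\Ran X_\theta$. Hence there is a test profile $\Phi_1=\sum_{l,i}\partial_i\phi_l(x)w_{li}(y)$, with $w_{li}\in H^1_\#(Q)$, for which $\sigma\nabla_x\Phi+X_\theta\Phi_1$ is as close as we wish to $P_{W_\theta}\sigma\nabla_x\Phi$. The function $u_\ep=\cE_{\ep,\theta}(\Phi+\ep\Phi_1)$ lies in $H^1_0(\Omega/\ep)$. By \eqref{JE} and \eqref{gradE},
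\[
\|u_\ep\|\to\|\Phi\|,\qquad h_\ep[u_\ep]\to\|\sigma\nabla_x\Phi+X_\theta\Phi_1\|_2^2+\int\fb_\theta[\Phi]\,dx .
\]
The last expression is as close as we wish to $q_\theta[\Phi]$. Cross terms between different $\theta$ tend to zero. Apply this construction to a basis of a $k$-dimensional space of finite sums of such profiles, and use the min-max principle.
\end{proof}

\section{Concentration on hyperplanes and compactness}

The spread of $w$ around a quasi-momentum $\theta$, in units of $\ep$, is measured by
\[
p_{\ep,\theta}[w]=\ep^{-2}\int_{Q^*}|\theta'|^2\,\|\hat w(\theta+\theta')\|^2d\theta'=\int_{\R^d}|\xi|^2\|\tilde U(\xi)\|^2d\xi,\qquad U=\cJ_{\ep,\theta}w .
\]
The next lemma is the central step.

\begin{lemma}\label{key}
Let $F$ be a compact subset of a bounded open set $\Omega'$. Let $\lambda<\max\{\Lambda(\Omega'),\Lambda_-\}$, $\kappa>0$ and $\theta_0\in Q^*$. There are $r,R>0$ such that, whenever $R\ep\le|\theta-\theta_0|\le r$,
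\begin{equation}\label{keyineq}
h_\ep[w]+\kappa\,p_{\ep,\theta}[w]\ \ge\ \lambda\|w\|^2\qquad\text{for all }w\in H^1(\R^d)\text{ supported in }F/\ep .
\end{equation}
\end{lemma}

\begin{proof}
1. Suppose not. Then there are $\ep_j$, $\theta_j$, and $w_j$ supported in $F/\ep_j$, such that
\[
r_j:=|\theta_j-\theta_0|\to0,\qquad \ep_j/r_j\to0,\qquad \|w_j\|=1,\qquad h_{\ep_j}[w_j]+\kappa\,p_{\ep_j,\theta_j}[w_j]<\lambda .
\]
We may assume that $\eta_j=(\theta_j-\theta_0)/r_j\to\eta$. The bound on $p_{\ep_j,\theta_j}[w_j]$ prevents loss of mass at large $\xi$. So by Lemma \ref{compact}, along a subsequence, $U_j=\cJ_{\ep_j,\theta_j}w_j$ converges in $L^2(\R^d\times Q)$ to some $U\in L^2(F;V_{\theta_0})$ with $\|U\|=1$.

By \eqref{proj},
\[
T_{\theta_0}\bigl(\eta_j+\ep_j\xi/r_j\bigr)\tilde U_j=r_j^{-1}P_{W_{\theta_0}}X_{\theta_j+\ep_j\xi}\tilde U_j=O(\ep_j/r_j).
\]
Thus $T_{\theta_0}(\eta)\tilde U(\xi)=0$ for a.e. $\xi$, and \eqref{lsc} gives $\lambda\ge\Lambda_-$. To reach a contradiction it remains to prove that $\lambda\ge\Lambda(\Omega')$.

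2. Fix $\delta>0$. Choose finitely many real functions $\varphi_l\in C_0^\infty(\R)$, each supported in an interval shorter than $\delta$, with $\sum_l\varphi_l(s)^2=1$ for $|s|\le\sup_{\Omega'}|x|$. Given $\beta\in(0,1)$, choose a test profile $\Phi$ with factors in $C_0^\infty(\Omega')$ and $V_{\theta_0}$ such that $\|U-\Phi\|<\beta$.

Put $z_j=\cE_{\ep_j,\theta_j}\Phi$. These functions are bounded in $H^1(\R^d)$, and $\|w_j-z_j\|<\beta$ for large $j$ by \eqref{JE}. Since $X_{\theta_0}\Phi=0$, formula \eqref{gradE} gives
\begin{equation}\label{zj}
\sigma\nabla z_j=i\,r_j\,\sigma(z_j\otimes\eta_j)+O(\ep_j)\quad\text{in }L^2(\R^d).
\end{equation}
Define the corrected slices
\[
w_{jl}=\varphi_l\,w_j+i\,\frac{\ep_j}{r_j}\,\varphi_l'\,z_j ,
\]
where $\varphi_l$ and its derivatives are evaluated at $\ep_j\eta_j\cdot y$. Each $w_{jl}$ lies in $H_0^1((\Omega'\cap\Pi)/\ep_j)$ for a slab $\Pi$ of width $\delta$.

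3. In $L^2(\R^d)$ we have $w_{jl}=\varphi_lw_j+o(1)$ and $\nabla w_{jl}=\varphi_l\nabla w_j+o(1)$. In the stiff part the cut-off produces a term of order one, but by \eqref{zj} the corrector almost cancels it:
\[
\ep_j^{-1}\sigma\nabla w_{jl}=\varphi_l\,\ep_j^{-1}\sigma\nabla w_j+\varphi_l'\,\sigma\bigl((w_j-z_j)\otimes\eta_j\bigr)+O(\ep_j/r_j).
\]
Using $\sum_l\varphi_l^2=1$ we obtain
\[
\sum_l\|w_{jl}\|^2\to1,\qquad \sum_lh_{\ep_j}[w_{jl}]\le h_{\ep_j}[w_j]+C_\delta\beta+o(1),
\]
with $C_\delta$ independent of $\Phi$ and $\beta$. Hence $\Lambda_\delta(\Omega')\le\lambda+C_\delta\beta$. Let $\beta\to0$ and then $\delta\to0$.
\end{proof}

We next apply the lemma to all the wave packets of an arbitrary function.

\begin{proposition}\label{garding}
Let $0\le\lambda<\max\{\Lambda,\Lambda_-\}$ and $\beta>0$. There are a finite set $\Theta\subset Q^*$ and a constant $C$ such that, for all large $R$, all small $\ep$ and all $u\in H^1_0(\Omega/\ep)$,
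\begin{equation}\label{gard}
h_\ep[u]+\beta\|u\|^2\ \ge\ \Bigl(1-\frac C{R^2}\Bigr)\Bigl(\int_{\dist(\theta,\Theta)<R\ep/2}h_{\ep,\theta}[\hat u]\,d\theta+\lambda\int_{\dist(\theta,\Theta)\ge2R\ep}\|\hat u\|^2d\theta\Bigr).
\end{equation}
\end{proposition}

\begin{proof}
1. By \eqref{stable} choose $\Omega'\Supset\Omega$ with $\lambda<\max\{\Lambda(\Omega'),\Lambda_-\}$. Choose $\delta$ such that the closed $\delta$-neighbourhood $F$ of $\Omega$ lies in $\Omega'$. Fix a non-zero $\phi\in C_0^\infty(\{|x|<\delta\})$ and put
\[
\omega_\ep(\theta)=c_\ep\sum_{\gamma\in\Z^d}\phi(\ep\gamma)e^{-i\theta\cdot\gamma},\qquad\text{with $c_\ep$ such that }\int_{Q^*}|\omega_\ep|^2=1 .
\]
Parseval's identity for the first differences of $\phi(\ep\gamma)$ gives $\int_{Q^*}|\theta|^2|\omega_\ep|^2d\theta\le C_\phi\ep^2$.

Let $u^\theta$ have the Floquet transform $\omega_\ep(\theta'-\theta)\hat u(\theta')$. It is a combination of translates of $u$ by lattice vectors shorter than $\delta/\ep$, so it is supported in $F/\ep$. By Fubini's theorem,
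\begin{equation}\label{packets}
\int_{Q^*}\|u^\theta\|^2d\theta=\|u\|^2,\qquad\int_{Q^*}h_\ep[u^\theta]\,d\theta=h_\ep[u],\qquad\int_{Q^*}p_{\ep,\theta}[u^\theta]\,d\theta\le C_\phi\|u\|^2 .
\end{equation}

2. Apply Lemma \ref{key} with $\kappa=\beta/C_\phi$ at every $\theta_0$. Finitely many of the balls $|\theta-\theta_0|<r(\theta_0)$ cover the torus. Let $\Theta$ be the set of their centres, and let $R$ exceed all the corresponding constants $R(\theta_0)$.

Then \eqref{keyineq} holds for $w=u^\theta$ whenever $\dist(\theta,\Theta)\ge R\ep$. Integration over these $\theta$ gives
\[
\int_{Q^*}g\,h_{\ep,\theta'}[\hat u]\,d\theta'+\beta\|u\|^2\ge\lambda\int_{Q^*}g\,\|\hat u\|^2d\theta',\qquad
g(\theta')=\int_{\dist(\theta,\Theta)\ge R\ep}|\omega_\ep(\theta'-\theta)|^2d\theta .
\]
We have $0\le g\le1$. By Chebyshev's inequality, $g\le4C_\phi/R^2$ where $\dist(\theta',\Theta)<R\ep/2$, and $g\ge1-C_\phi/R^2$ where $\dist(\theta',\Theta)\ge2R\ep$. Adding $\int(1-g)h_{\ep,\theta'}[\hat u]\,d\theta'$ to both sides proves \eqref{gard}.
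\end{proof}

\begin{corollary}\label{count}
If $\lambda'<\max\{\Lambda,\Lambda_-\}$, the number of eigenvalues of $A_\ep$ in $[0,\lambda']$ stays bounded as $\ep\to0$.
\end{corollary}

\begin{proof}
Fix $\lambda$, $\beta$ and $R$ in \eqref{gard} with $(1-C/R^2)\lambda>\lambda'+\beta$. Let $u$ belong to the span of the eigenfunctions in question. By \eqref{gard}, a fixed fraction of $\|u\|^2$ comes from the set $\dist(\theta,\Theta)<2R\ep$.

Map $u$ to the Fourier transforms of $\cJ_{\ep,\theta}u$, $\theta\in\Theta$, restricted to $B_{2R}\times Q$. This map is injective on the span. By \eqref{apriori}, on its image the $H^1$-norm is at most a fixed multiple of the $L^2$-norm. Rellich's theorem bounds the dimension of such a space.
\end{proof}

\section{The limit spectrum in a bounded domain}

\subsection{The general case}

\begin{theorem}\label{main}
Let \eqref{basic} hold and let $\Omega$ be bounded and strictly star-shaped.

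(i) We have $\Lambda_-\le\Lambda\le\Lambda_+$, and $\Lambda$ is finite if and only if $\Lambda_-$ is. The spectrum of $\bA$ below $\Lambda$ is discrete.

(ii) For every $k$,
\[
\liminf_{\ep\to0}\lambda_k(\ep)=\min\{\mu_k,\Lambda\},
\]
and $\lambda_k(\ep)\to\mu_k$ whenever $\mu_k\le\Lambda$.

(iii) The set of limit points of $\Sp A_\ep$ is exactly $\Sp\bA\cup[\Lambda,\infty)$.
\end{theorem}

\begin{proof}
1. We first show that $\liminf\lambda_k(\ep)\le\Lambda$ for every $k$. Let $\lambda>\Lambda$. By \eqref{stable} choose $\Omega'\Subset\Omega$ with $\Lambda(\Omega')<\lambda$, and let $3k\delta<\dist(\Omega',\partial\Omega)$. Along a sequence $\ep\to0$ there are functions with Rayleigh quotient below $\lambda$ supported in $(\Omega'\cap\Pi)/\ep$, where $\Pi$ is a slab of width $\delta$ with some normal $\eta$. Translate such a function by the lattice vectors nearest to $2l\delta\eta/\ep$, $l=1,\dots,k$. The translates have disjoint supports in $\Omega/\ep$ and the same Rayleigh quotient. So $\lambda_k(\ep)<\lambda$.

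2. Step 1 and Corollary \ref{count} force $\Lambda_-\le\Lambda$. Lemma \ref{upper} and Corollary \ref{count} give $\sup_k\mu_k\ge\Lambda$, which is the discreteness. For small $\ep$, a fixed compactly supported function has a lattice translate in $(\Omega\cap\Pi)/\ep$, so $\Lambda\le\Lambda_+$.

Suppose that $\Lambda_-<\infty$, so that $T_\theta(\eta)v=0$ for some $\eta\neq0$ and some non-zero $v\in V_\theta$. For $0\ne\phi\in C_0^\infty(\Omega)$, the profiles $e^{is\eta\cdot x}\phi(x)v(y)$ have norm and energy independent of $s$, and tend weakly to zero as $s\to\infty$. Hence $\Lambda\le\sup_k\mu_k<\infty$. This proves (i).

3. Let $\ell=\liminf\lambda_k(\ep)$, and suppose that $\ell<\lambda<\min\{\mu_k,\Lambda\}$. Take $\Theta$ from Proposition \ref{garding} with $\beta<\lambda-\ell$. Choose $\ep_j\to0$ with $\lambda_k(\ep_j)\to\ell$, and let $u_j^1,\dots,u_j^k$ be the first $k$ orthonormal eigenfunctions. Lemma \ref{compact}, applied at each $\theta\in\Theta$ along a subsequence, assigns to $u_j^i$ a limit $\mathbf U^i=(U^{i,\theta})_{\theta\in\Theta}$ in the form domain of $\bA$.

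There is a unit vector $c\in\C^k$ for which $\mathbf U=\sum_ic_i\mathbf U^i$ satisfies $\mathbf q[\mathbf U]\ge\lambda\|\mathbf U\|^2$. Indeed, either the $\mathbf U^i$ are linearly dependent and we can make $\mathbf U=0$, or we use $\lambda<\mu_k$.

Put $u=\sum_ic_iu_j^i$ in \eqref{gard}. Let $j\to\infty$, using \eqref{lsc} for the first integral and the local strong convergence for the second. Then let $R\to\infty$. The result is
\[
\ell+\beta\ \ge\ \mathbf q[\mathbf U]+\lambda\bigl(1-\|\mathbf U\|^2\bigr)\ \ge\ \lambda,
\]
a contradiction. Together with Step 1 and Lemma \ref{upper} this proves (ii).

4. By Corollary \ref{count}, a limit point below $\Lambda$ is a subsequential limit of $\lambda_k(\ep)$ for a fixed $k$. By (i) and (ii), these limit points form the set $\Sp\bA\cap[0,\Lambda)$.

Above $\Lambda$ we use continuity in $\ep$; compare the remark of Castro and Zuazua \cite{CZ} for $a^{(1)}=0$. The coefficients of \eqref{pde} are continuous in measure with respect to $\ep$, and locally uniformly bounded and coercive. Fixed trial spaces show that $\lambda_k(\ep)$ is upper semicontinuous. Passing to the limit in the weak equations for orthonormal eigenfunctions shows that it is lower semicontinuous.

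Now let $\lambda>\Lambda$ and $\ep_0>0$. Choose $k$ with $\lambda_k(\ep_0)>\lambda$. By Step 1 and continuity, $\lambda_k(\ep)=\lambda$ for some $\ep<\ep_0$. Since the set of limit points is closed, (iii) follows.
\end{proof}

\begin{remark}\label{lip}
Star-shapedness was used only for \eqref{stable} and for the core in Lemma \ref{upper}. For a Lipschitz domain the core is obtained by a partition of unity and local translations, as in \cite{KS}. If $\Lambda_-=\Lambda_+$, then (i) for balls and monotonicity show that $\Lambda(\Omega')=\Lambda_+$ for every bounded open $\Omega'\neq\emptyset$, so \eqref{stable} is automatic. In that case Theorem \ref{main} holds in every bounded Lipschitz domain.
\end{remark}

\subsection{Curved boundaries}

Call $v\in H^1(\R^d)$ a \emph{zero mode} if $\sigma\nabla v=0$. Consider the following condition:
\begin{equation}\label{soft}
\text{every zero mode $v$ which vanishes on a half-space satisfies }\sigma(v\otimes\xi)=0\text{ for all }\xi\in\R^d .
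\end{equation}
It says that such zero modes remain zero modes after multiplication by bounded Lipschitz functions.

\begin{theorem}\label{curved}
Let \eqref{basic} and \eqref{soft} hold, and let $\Omega$ be any bounded $C^1$ domain in $\R^d$, $d\ge2$. Then $\dist(\lambda,\Sp A_\ep)\to0$ for every $\lambda\ge\Lambda_+$. If moreover $\Lambda_-=\Lambda_+$, the spectra converge to $\Sp\bA\cup[\Lambda_+,\infty)$.
\end{theorem}

That an incommensurate cut fills spectral gaps is known for planar Schr\"odinger operators, see Gontier \cite{Go} and also \cite{HK}. The proof below uses operator monotonicity instead of counting edge states.

\begin{proof}
Every unit vector is an inward normal at some point of $\partial\Omega$. Fix a point $x_0\in\partial\Omega$ whose inward normal $e$ is not parallel to an integer vector.

Let $\cN_s$ be the space of zero modes vanishing for $y\cdot e<s$. For $f\in L^2(\R^d)$ let $G_sf\in\cN_s$ solve
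\[
\fb(G_sf,\phi)+(G_sf,\phi)=(f,\phi)\qquad\forall\phi\in\cN_s .
\]
By \eqref{soft} and Hardy's inequality, the zero modes compactly supported in $\{y\cdot e>s\}$ are dense in $\cN_s$. The self-adjoint operators $G_s$ decrease with $s$. They tend strongly to $0$ as $s\to+\infty$. As $s\to-\infty$ they tend strongly to an operator $G_{-\infty}$ of norm $(1+\Lambda_+)^{-1}$.

1. \emph{$G_s$ is norm continuous in $s$.} We use a weighted Hardy estimate, cf. \cite{Da}. Let $v=G_sf$, $D=y\cdot e-s$ and $0<\tau<1/2$. For $0<\alpha<1$ put $g=\max\{\min\{D,1\},\tau\}^{-\alpha}$. Where $D>0$ we have $|\nabla g|\le\alpha g/D$ and $g\le1+1/D$. Testing with $g^2v\in\cN_s$ and using \eqref{ims},
\[
\nu\|\nabla(gv)\|_2^2+\|gv\|^2\le\|f\|\bigl(\|gv\|+\|gv/D\|\bigr)+C\alpha^2\|gv/D\|_2^2 .
\]
Hardy's inequality gives $\|gv/D\|_2\le2\|\nabla(gv)\|_2$. So for a small fixed $\alpha$,
\[
\|g\nabla v\|_2+\|gv/D\|_2\le C\|f\| .
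\]
Cutting $v$ off linearly between $D=\tau$ and $D=2\tau$ therefore gives an element of $\cN_{s+\tau}$ within $C\tau^\alpha\|f\|$ of $v$ in $H^1$. Since $G_{s+\tau}f$ is the projection of $v$ on $\cN_{s+\tau}$ in the energy norm, $\|G_{s+\tau}-G_s\|\le C\tau^\alpha$.

2. \emph{The half-space problem has no gaps above $\Lambda_+$.} Lattice translations show that $\Sp G_s$ is unchanged by shifts of $s$ in the dense group $\Z^d\cdot e$. By Step 1 it is independent of $s$.

Suppose that $\lambda>\Lambda_+$ and $\mu=(1+\lambda)^{-1}\notin\Sp G_s$. Then the inverses $(G_s-\mu)^{-1}$ are uniformly bounded. If $s'>s$ is close to $s$, the point $\mu$ stays in the resolvent set along the segment joining $G_s$ to $G_{s'}$. Differentiating the inverse along this segment and using $G_{s'}\le G_s$, we find
\[
(G_s-\mu)^{-1}\le(G_{s'}-\mu)^{-1}.
\]
By iteration this holds for all $s<s'$. Let $s\to-\infty$ and $s'\to+\infty$. The inverses converge strongly, so $(G_{-\infty}-\mu)^{-1}\le-\mu^{-1}$. Hence $G_{-\infty}\le\mu$, which contradicts $\lambda>\Lambda_+$.

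3. Let $\ep_j\to0$. Choose $\gamma_j\in\Z^d$ so that, along a subsequence, $x_0/\ep_j-\gamma_j$ converges. The domains $\Omega/\ep_j-\gamma_j$ then converge locally to a half-space $\{y\cdot e>s\}$. Let $u_j$ be the result of applying the translated resolvent $(A_{\ep_j}+1)^{-1}$ to $f$, extended by zero.

Any weak $H^1$-limit $u$ of $u_j$ lies in $\cN_s$. Testing with zero modes compactly supported in the half-space shows that $u=G_sf$. Moreover
\[
\fb[u_j]+\|u_j\|^2\le(f,u_j)\to\fb[u]+\|u\|^2,
\]
so the convergence is strong. Under strong convergence of self-adjoint operators every point of the limit's spectrum is approximated. By Step 2 this proves the first claim. The second follows from Theorem \ref{main} and Remark \ref{lip}.
\end{proof}

\section{The limit spectrum in the whole space}

Now let $\Omega=\R^d$. Let $E_k(\theta,\ep)$ be the eigenvalues of $h_{\ep,\theta}$. Let $E_k(\theta)$ be those of $\fb_\theta$ on $V_\theta$, with $E_k(\theta)=\infty$ for $k>\dim V_\theta$. Denote by $E_k^-(\ep)$, $E_k^+(\ep)$ and $E_k^-$, $E_k^+$ their infima and suprema over $\theta$. The existence of the limit follows from a monotonicity argument of the kind used by Hempel and Lienau \cite{HL} for scalar inclusions.

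\begin{proposition}\label{whole}
Under \eqref{basic} alone, the spectra converge to $\Sigma=\R\cap\bigcup_k[E_k^-,E_k^+]$.
\end{proposition}

\begin{proof}
We have $\Sp A_\ep=\bigcup_k[E_k^-(\ep),E_k^+(\ep)]$, and $E_k^-(\ep)\to\infty$ as $k\to\infty$ uniformly in $\ep$. By monotone convergence of forms and Rellich's theorem, the continuous functions $E_k(\cdot,\ep)$ increase to $E_k$ as $\ep\downarrow0$. The suprema converge by monotonicity. The infima converge because the torus is compact.
\end{proof}

The functions $E_k(\theta)$ are in general discontinuous, and $\Sigma$ contains the intervals over which they jump. We now find the limit operators responsible for these intervals, and the rate of convergence.

\subsection{The closed range assumption and examples}

\begin{assumption}\label{closed}
For every $\theta$, the operator $X_\theta:H^1_\#(Q)\to L^2(Q)$ has closed range.
\end{assumption}

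For $\theta=0$ this follows from the decomposition assumption of \cite{KS}. No uniformity in $\theta$ is required. The assumption depends only on the equivalence class of the seminorm $\|X_\theta\cdot\|_2$, and it holds in all nine examples of \cite[\S4.1]{KS}.

1. \emph{Stiff phases with a Korn inequality.} Suppose that $\sigma$ vanishes outside a periodic Lipschitz open set $S$, and that $\|v\|_{H^1(S\cap Q)}\le C(\|X_0v\|_2+\|v\|_{L^2(S\cap Q)})$. The same inequality holds for $X_\theta$. By Rellich's theorem $X_\theta$ has closed range on $H^1_\#(S)$, and restriction maps $H^1_\#(Q)$ onto this space. This covers conductivity and elasticity with stiff matrices, fibers or grains.

2. \emph{Partial degeneracies.} If $X'$ has closed range and $X''(\ker X')$ has finite codimension, then $(X',X'')$ has closed range. We apply this to $u=e^{i\theta\cdot y}v$.

For weakly compressible inclusions, $X'$ is the strain in the matrix and $X''$ is the divergence in the inclusion. The latter maps $H^1_0$ onto the functions with zero mean. For photonic crystal fibers, $X'=0$ and $X''$ is the Cauchy--Riemann operator, which is Fredholm on the torus, followed by restriction to the matrix.

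For the Maxwell system, $X'$ is the curl in the matrix and $X''$ is the divergence, whose values on gradients already have finite codimension. Subject to finitely many conditions, a solenoidal field in the matrix extends solenoidally into the inclusion and is then a curl, by Fourier series. So $X'$ has closed range.

3. \emph{Constant tensors of constant rank.} Here the claim follows from Fourier series.

\subsection{Reduction to finitely many parameters}

Let $G(\theta,\ep)$ be the inverse of the operator generated by $h_{\ep,\theta}+\|\cdot\|^2$. Call a set or function \emph{definable} if it is globally subanalytic. We use three facts, see \cite{vdD,DM}.
\begin{itemize}
\item The class contains the restrictions of analytic functions to compact boxes, and is closed under algebraic operations and first-order definitions.
\item A definable subset of $\R$ is a finite union of points and intervals.
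\item A bounded definable function on $(0,\ep_0)$ is, near $0$, a convergent power series in $\ep^{1/p}$ for some integer $p\ge1$.
\end{itemize}

\begin{lemma}\label{reduction}
Let Assumption \ref{closed} hold. For $\theta$ near a given $\theta_0$ and small $\ep>0$,
\[
G(\theta,\ep)=\mathbf G\bigl(\theta,\ep,Y(\theta,\ep)\bigr).
\]
Here $Y$ is a bounded definable function with values in some $\C^N$. The function $\mathbf G$ is real-analytic for $(\theta,\ep)$ near $(\theta_0,0)$ and $Y\in\C^N$, and its values are compact self-adjoint operators.
\end{lemma}

\begin{proof}
1. We start from the spectral representation in the contrast, cf. \cite{LV}. Let $B_\theta$ be the positive operator on $H^1_\#(Q)$ representing $\fb_\theta+\|\cdot\|^2$. Let $J_\theta$ be $B_\theta^{-1/2}$ followed by the compact embedding into the weighted space $L^2(Q)$. Then
\begin{equation}\label{repr}
G(\theta,\ep)=J_\theta(1+tM_\theta)^{-1}J_\theta^*,\qquad M_\theta=B_\theta^{-1/2}X_\theta^*X_\theta B_\theta^{-1/2}\ge0 .
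\end{equation}
The operators $J_\theta$ and $M_\theta$ are real-analytic in $\theta$. The differences $X_\theta-X_{\theta_0}$ and $B_\theta-B_{\theta_0}$ are compact, so $M_\theta-M_{\theta_0}$ is compact too.

By Assumption \ref{closed}, the non-zero spectrum of $M_{\theta_0}$ is separated from $0$. For $\theta$ in a small ball around $\theta_0$, let $P_\theta$ be the Riesz projector of $M_\theta$ for a fixed small circle around $0$, and let $K_\theta=M_\theta P_\theta$. The operator $K_\theta$ has no essential spectrum outside $0$, so it is compact. It has closed range by Assumption \ref{closed}. Hence it has finite rank.

By Baire's theorem, for some $r$ the rank is at most $r$ on an open set. The vanishing of all minors of order $r+1$ extends analytically to a complex neighbourhood of the ball. There $K_\theta$ has rank at most $r$, and so is holomorphic in the trace norm.

2. Put $\tau=1/t$, which is analytic in $\ep$, and $Z=K_\theta(\tau+K_\theta)^{-1}$. Then
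\begin{equation}\label{split}
(1+tM_\theta)^{-1}=\tau(\tau+M_\theta)^{-1}(1-P_\theta)+P_\theta-Z .
\end{equation}
The first two terms are analytic near $(\theta_0,0)$, and the first is $O(\ep^2)$. The Hilbert--Schmidt norm of $Z$ is at most $\sqrt r$.

The function $\Delta(\theta,\tau)=\tau^r\det(1+K_\theta/\tau)$ is a polynomial in $\tau$ with analytic coefficients, and is positive for $\tau>0$. By the spectral theorem $K_\theta\Delta(\theta,-K_\theta)=0$. Therefore
\[
\Delta Z=K_\theta\,\frac{\Delta(\theta,\tau)-\Delta(\theta,-K_\theta)}{\tau+K_\theta},
\]
where the quotient is a polynomial in $\tau$ and $K_\theta$. Thus $\Delta Z$ is holomorphic near $(\theta_0,0)$ with values in the Hilbert--Schmidt class.

3. Let $f_1,f_2,\dots$ be the coordinates of $\Delta Z$ in an orthonormal basis of that class. On a small polydisc $\mathcal D$ the mean value inequality gives $\sum_l\sup_{\mathcal D}|f_l|^2<\infty$. The ring of holomorphic germs is Noetherian, so finitely many functions $f_1,\dots,f_N$ generate the ideal of all the $f_l$.

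We use Cartan's theorem on division with bounds \cite[\S II.D]{GR}. It provides a neighbourhood $\mathcal D'$ of $(\theta_0,0)$ and a constant $C$ with the following property. Every bounded holomorphic $f$ on $\mathcal D$ whose germ is in the ideal equals $\sum_{i\le N}c_if_i$ on $\mathcal D'$, with $c_i$ holomorphic and $|c_i|\le C\sup_{\mathcal D}|f|$.

Apply this to each $f_l$ and sum over the basis. We obtain $\Delta Z=\sum_{i\le N}f_iZ_i$ with holomorphic Hilbert--Schmidt valued $Z_i$. Hence
\[
Z=\sum_{i\le N}Y_iZ_i,\qquad Y_i=f_i/\Delta .
\]
The $Y_i$ are definable. They are bounded because they are coordinates of $Z$. Substitute this into \eqref{split} and \eqref{repr}, regard $Y$ as a free variable, and take the self-adjoint part to obtain $\mathbf G$.
\end{proof}

\subsection{Limit operators of higher order}

For $m\ge1$ define the form
\begin{equation}\label{qm}
q^{(m)}_{\theta,\xi}[v]=\fb_\theta[v]+\inf_{v_1,\dots,v_m\in H^1_\#(Q)}\ \lim_{s\to0}\ s^{-2m}\bigl\|X_{\theta+s\xi}(v+sv_1+\dots+s^mv_m)\bigr\|_2^2
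\end{equation}
on the subspace of $V_\theta$ where it is finite. For $m=1$ this is $q_{\theta,\xi}$. In general the second term is homogeneous of degree $2m$ in $\xi$. So \eqref{qm} is the symbol of a two-scale operator of order $2m$. It describes quasi-momenta $\theta+\ep^{1/m}\xi$, that is, envelopes varying on the length scale $\ep^{1-1/m}$ in $x$.

Let $\Sigma_m$ be the closure of the set of eigenvalues of all the forms $q^{(l)}_{\theta,\xi}$ with $l\le m$. Then $\Sigma_1=\Sp\bA$.

\begin{theorem}\label{hier}
Let \eqref{basic} and Assumption \ref{closed} hold, and let $\Omega=\R^d$.

(i) Each band edge $E_k^\pm(\ep)$ with a finite limit is, for small $\ep$, a convergent power series in a root of $\ep$. In particular, for each $L$ there are $C,\alpha>0$ such that
\[
\sup_{\lambda\in\Sp A_\ep\cap[0,L]}\dist(\lambda,\Sigma)+\sup_{\lambda\in\Sigma\cap[0,L]}\dist(\lambda,\Sp A_\ep)\ \le\ C\ep^\alpha .
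\]

(ii) There is a finite $m_*$ such that $\Sigma=\Sigma_{m_*}$.
\end{theorem}

\begin{proof}
(i) Fix $c>0$. Locally in $(\theta,\ep,Y)$, the eigenvalues of $\mathbf G$ above a suitable level in $(0,c)$ are the roots of a polynomial with analytic coefficients. By compactness and Lemma \ref{reduction}, $\min\{E_k(\theta,\ep),L\}$ is definable on $Q^*\times(0,\ep_0)$ for every $L$. So are its infimum and supremum over $\theta$, which gives the expansions. The estimate follows because only finitely many bands meet $[0,L]$.

(ii) 1. Fix $\theta$ and $\xi$. Use the proof of Lemma \ref{reduction} with $\theta_0=\theta$, along the line $\theta+s\xi$. For small $s\ne0$, the range of $K_{\theta+s\xi}$ has a basis of vectors $K_{\theta+s\xi}w_l$ with fixed $w_l$. Orthonormalize them, dividing each new vector by the largest possible power of $s$ before normalizing it. This gives a frame which is analytic at $s=0$.

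Rellich's theorem on analytic Hermitian matrices \cite[\S II.6]{Ka} now gives
\[
K_{\theta+s\xi}=\sum_l\kappa_l(s)\pi_l(s),\qquad\kappa_l(s)=c_ls^{2m_l}(1+O(s)),\quad c_l>0,\quad m_l\ge1 .
\]
The $\pi_l(s)$ are mutually orthogonal rank one projectors, analytic in $s$. By \eqref{repr} and \eqref{split}, for $b>0$ the operators $G(\theta+\ep^{1/m}b\xi,\ep)$ converge in norm to
\begin{equation}\label{Gm}
G^{(m)}_{\theta,b\xi}=J_\theta\Bigl(P_\theta-\sum_{m_l<m}\pi_l(0)-\sum_{m_l=m}\frac{c_lb^{2m}}{1+c_lb^{2m}}\,\pi_l(0)\Bigr)J_\theta^* .
\end{equation}

2. We check that $G^{(m)}_{\theta,\xi}$ is the solution operator for $q^{(m)}_{\theta,\xi}+\|\cdot\|^2$. Put $w=B_\theta^{1/2}v$ and $\Gamma(s)=P_{\theta+s\xi}-\sum_{m_l<m}\pi_l(s)$. By the spectral decomposition of $M_{\theta+s\xi}$, the limit in \eqref{qm} is infinite unless $\Gamma(0)w=w$. In that case it is at least $\sum_{m_l=m}c_l\|\pi_l(0)w\|_{H^1}^2$. This value is attained by the Taylor polynomial of degree $m$ of $B_{\theta+s\xi}^{-1/2}\Gamma(s)w$. The solution operator of the resulting form is \eqref{Gm} with $b=1$. The norm convergence in Step 1 then gives $\Sigma_m\subset\Sigma$ for every $m$.

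3. The integers $m_l$ are bounded uniformly in $\theta$ and $\xi$. To see this, cover the torus by finitely many closed balls on which $\Delta$ is defined. The product of those eigenvalues of $K$ which do not vanish identically on the line is a coefficient $f$ of $\Delta$. Its order of vanishing at $s=0$ is $2\sum_lm_l$. The analytic sets
\[
\bigl\{(\theta,\xi):\ (\xi\cdot\nabla)^if(\theta)=0\text{ for all }i\le N\bigr\}
\]
decrease with $N$, so they stabilize on compact sets. This bounds all finite orders of vanishing. Let $m_*\ge1$ be a bound for the $m_l$.

4. Let $\mathcal G$ be the norm closure of the set of all $G^{(m)}_{\theta,\xi}$ with $m\le m_*$. It contains the solution operators $G(\theta):=G^{(1)}_{\theta,0}$ for $\fb_\theta+\|\cdot\|^2$ on $V_\theta$.

As $b$ runs from $0$ to $\infty$, \eqref{Gm} traces an arc in $\mathcal G$. The arc for $m+1$ starts where the arc for $m$ ends. Together, the arcs for $m=1,\dots,m_*$ join $G(\theta)$ to $J_\theta(P_\theta-\sum_l\pi_l(0))J_\theta^*$. This endpoint is the limit as $s\to0$ of $G(\theta+s\xi)$, which is continuous for small $s\ne0$.

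Hence the connected component of $\mathcal G$ containing $G(\theta+s\xi)$ is locally constant along every line. So all the $G(\theta)$ lie in one component. The $k$-th largest eigenvalue is continuous on it, and equals $(1+E_k(\theta))^{-1}$ at $G(\theta)$. It therefore takes all intermediate values, which gives $\Sigma\subset\Sigma_{m_*}$.
\end{proof}

\section{Implications and examples}

1. \emph{Convergence of every eigenvalue in a bounded domain.} Lemma \ref{reduction} turns the lower limit in Theorem \ref{main} into a limit.

\begin{corollary}\label{all}
Let Assumption \ref{closed} hold in addition to the hypotheses of Theorem \ref{main}. Then $\lambda_k(\ep)\to\min\{\mu_k,\Lambda\}$ for every $k$.
\end{corollary}

\begin{proof}
Let $\lambda>\Lambda$, let $\Omega'\Subset\Omega$ satisfy $\Lambda(\Omega')<\lambda$, and let $\delta$ be small. We construct, for \emph{all} small $\ep$, a function with Rayleigh quotient at most $\lambda+o(1)$. In the variable $x$ it will be supported within $O(\delta)$ of $\Omega'$ and in a slab of width $O(\delta)$. Step 1 of the proof of Theorem \ref{main} then gives $\limsup\lambda_k(\ep)\le\lambda$, which suffices.

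Along a sequence $\ep_j\to0$ such functions exist, with quotient at most some $\lambda'<\lambda$. Apply \eqref{packets} to them, with $\kappa C_\phi<\lambda-\lambda'$. After normalization, one of the packets $w_j$ satisfies $h_{\ep_j}[w_j]+\kappa p_{\ep_j,\theta_j}[w_j]\le\lambda$. Along a subsequence, $\theta_j\to\theta_0$ and $U_j=\cJ_{\ep_j,\theta_j}w_j\to U$ strongly. Here $\|U\|=1$, and $U$ is supported in a compact set $F$ which lies within $\delta$ of $\Omega'$ and in a slab of width $4\delta$.

We may also assume that $Y(\theta_j+\ep_j\xi,\ep_j)\to Y_*(\xi)$ for all rational $\xi$. Fix finitely many such $\xi$ and a tolerance. Consider the set of $\ep$ for which some $\theta$ makes both $\theta-\theta_0$ and all the differences $Y(\theta+\ep\xi,\ep)-Y_*(\xi)$ smaller than the tolerance. This set is definable and accumulates at $0$, so it contains all small $\ep$. A diagonal argument gives $\theta(\ep)\to\theta_0$ with $Y(\theta(\ep)+\ep\xi,\ep)\to Y_*(\xi)$ for all rational $\xi$.

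Comparison of the forms shows that $G(\theta+\ep\xi,\ep)$ is locally Lipschitz in $\xi$, uniformly in $\ep$. Hence, for every $\xi$, the operators $G(\theta_j+\ep_j\xi,\ep_j)$ and $G(\theta(\ep)+\ep\xi,\ep)$ have a common limit $G_*(\xi)$.

Write $\tilde U_j=G(\theta_j+\ep_j\xi,\ep_j)^{1/2}f_j$, where $\|f_j\|^2=h_{\ep_j}[w_j]+1\le\lambda+1$. A weak limit $f$ of $f_j$ satisfies $\tilde U=G_*^{1/2}f$. Define $w_\ep$ by requiring that $\cJ_{\ep,\theta(\ep)}w_\ep$ has the Fourier transform $G(\theta(\ep)+\ep\xi,\ep)^{1/2}f$ on $Q^*/\ep$. Then
\[
h_\ep[w_\ep]+\|w_\ep\|^2\le\lambda+1,\qquad\cJ_{\ep,\theta(\ep)}w_\ep\to U .
\]
By \eqref{JE}, the mass of $w_\ep$ at points with $\ep y$ outside any fixed neighbourhood of $F$ tends to zero. Take smooth $\chi_1,\chi_2$ with $\chi_1^2+\chi_2^2=1$, where $\chi_1=1$ near $F$ and $\chi_1$ is supported within $\delta$ of $F$. Summing \eqref{ims} over $g=\chi_i(\ep y)$ gives $h_\ep[\chi_1(\ep\,\cdot)w_\ep]\le h_\ep[w_\ep]+o(1)$. So $\chi_1(\ep\,\cdot)w_\ep$ is the required function.
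\end{proof}

In the next two examples we compute $\Lambda_-$ as follows. If $X_\theta$ has closed range and $T_\theta(\eta)v=0$ with $v\in V_\theta$, then for some $w\in H^1_\#(Q)$
\begin{equation}\label{linear}
u=e^{i\theta\cdot y}\bigl(i(\eta\cdot y)v+w\bigr)\quad\text{solves}\quad\sigma\nabla u=0\ \text{ in }\R^d .
\end{equation}

2. \emph{Double porosity and elasticity in smooth domains.} Let $S$ be a connected periodic Lipschitz open set. Let $\sigma=0$ outside $S$, and let $|\sigma\nabla u|$ be comparable on $S$ to the norm of the gradient or of the symmetric gradient. The soft phase need not consist of inclusions.

Solutions of $\sigma\nabla u=0$ are constants or rigid motions on $S$. So zero modes vanish on $S$, and \eqref{soft} holds. For $\theta\ne0$ the elements of $V_\theta$ also vanish on $S$. An element of $V_0$ equals a constant $c$ on $S$, and \eqref{linear} forces $c\otimes\eta$ to be zero or skew, whence $c=0$. Thus $\Lambda_-=\Lambda_+$, and both equal the bottom $\lambda_D$ of the Dirichlet spectrum of the soft phase. By Theorem \ref{curved}, in every bounded $C^1$ domain with $d\ge2$,
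\[
\Sp A_\ep\ \longrightarrow\ \Sp A_0\cup[\lambda_D,\infty).
\]
So the gaps found in \cite{Zh00,ZP} close when a smooth boundary is allowed to cut the inclusions.

For a cube made of whole cells, with $\ep=1/N$, no inclusion is cut and Zhikov's gaps persist. By Theorem \ref{main} the spectra in a cube then have no limit as $\ep\to0$. This is why that theorem is stated for limit points.

\medskip
3. \emph{Non-zero quasi-momenta below the threshold.} Let $d=2$, $n=4$, $\rho=I$, $a^{(0)}=I$, and
\[
u_*=\bigl(\cos\pi(y_1+y_2),\ \sin\pi(y_1+y_2),\ \cos\pi(y_1-y_2),\ \sin\pi(y_1-y_2)\bigr).
\]
Let $a^{(1)}(y)$ be the orthogonal projector on the complement of the matrix $\nabla u_*(y)$. It is smooth and periodic. As $\nabla u_*$ has rank two, $X_\theta$ is elliptic and has closed range.

If $\sigma\nabla u=0$ then $\nabla u=g\nabla u_*$, and taking the curl gives $\nabla g=0$. So all solutions are combinations of constants and $u_*$. They are bounded, and \eqref{linear} gives $\Lambda_-=\infty$. By Theorem \ref{main} all the eigenvalues converge to those of $A_0\oplus A_0^{(\pi,\pi)}$. The second summand contributes infinitely many of them.

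\medskip
4. \emph{The problem of Allaire and Conca.} If $a^{(1)}=0$, then $A_\ep$ is $\ep^2$ times a classical periodic operator. Condition \eqref{soft} is trivial and $\Lambda_+=0$. By Theorem \ref{curved}, in every bounded $C^1$ domain with $d\ge2$ the spectra converge to $[0,\infty)$. Thus the boundary layer spectrum of \cite{AC} contains every gap of the Bloch spectrum, along every sequence $\ep\to0$.

\medskip
5. \emph{Every order in Theorem \ref{hier} is needed.} Let $d=2$ and $n=m\ge2$. Let $S$ be the periodic family of strips $0<y_2<1/4$, and let $D$ be a periodic family of small discs away from $\overline S$. Take $a^{(0)}=I$ and, with $u_0=u_{m+1}=0$,
\[
|\sigma\nabla u|^2=\chi_D|\nabla u|^2+\chi_S\sum_{l=1}^{m+1}|\partial_1u_l+\partial_2u_{l-1}|^2,\qquad
\rho=\mathrm{diag}(\chi_D,\dots,\chi_D,\chi_S)+\delta I .
\]
For $m=2$ the strips are ordinary elastic layers. The symbol on $S$ multiplies the polynomial $\sum_lu_lz^{l-1}$ by $\xi_1+z\xi_2$, so it is injective for all complex $\xi\ne0$. By \cite{Sm}, such an operator satisfies a Korn inequality on Lipschitz domains, and its null solutions are polynomials. Hence Assumption \ref{closed} holds.

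For $v\in V_\theta$, the field $u=e^{i\theta\cdot y}v$ is constant on each disc. It vanishes on $S$ if $\theta_1\ne0$, and is constant on each strip if $\theta_1=0$. Impose the conditions $u_1=\dots=u_{m-1}=0$ on $D$ and $u_m=0$ on $S$. These are $m-1$ conditions in the first case and $m$ in the second. Under them $\|u\|^2=\delta\|u\|_2^2\le C\delta\|\nabla u\|_2^2$ on $Q$. So, with $c_0>0$ independent of $\delta$,
\[
E_m(\theta)\ge c_0/\delta\quad\text{if }\theta_1\ne0,\qquad E_{m+1}(\theta)\ge c_0/\delta\quad\text{if }\theta_1=0 .
\]
The same lower bounds hold for the eigenvalues of all the forms \eqref{qm}.

For upper bounds, take a cut-off function which equals $1$ on a disc and is supported near it. Multiplied by $e_1,\dots,e_{m-1}$ and extended quasi-periodically, it gives $m-1$ elements of $V_\theta$ which are analytic in $\theta$. For them the second term in \eqref{qm} vanishes.

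Next take a cut-off function $\psi(y_2)$ which equals $1$ on a strip and is supported near it, and extend quasi-periodically the field
\[
u_l=\psi(y_2)\,e^{i\theta_1y_1}\frac{(-i\theta_1y_2)^{m-l}}{(m-l)!},\qquad l=1,\dots,m .
\]
It has $\sigma\nabla u=O(\theta_1^m)$. So at $\theta_1=0$ the second term in \eqref{qm} vanishes on $\psi e_m$ for all orders below $m$. On the span of these trial fields the Rayleigh quotient is at most a constant $C_0$ independent of $\delta$.

It follows that no form of order less than $m$ has an eigenvalue in $(C_0,c_0/\delta)$. On the other hand $E_m(0)=0$, because constants belong to $V_0$. Therefore
\[
[0,c_0/\delta]\subset\Sigma,\qquad \Sigma_{m-1}\cap(C_0,c_0/\delta)=\emptyset .
\]
Already for $m=2$, all the quasi-periodic two-scale operators together predict an arbitrarily long band gap which does not exist.

\medskip
Three questions are not settled here. The first is to decide, for every system and every smooth domain, whether the spectra converge above $\Lambda$; Theorem \ref{curved} gives only a sufficient condition. The second is whether Corollary \ref{all} holds without Assumption \ref{closed}. The third is to compute the exponent in Theorem \ref{hier} from the forms \eqref{qm}.

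\end{document}
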